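\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\pp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Failure of the refined stability condition and\\ cellular bifurcation of Navier--Stokes shock waves}
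\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zumbrun showed, for artificial viscosity and without reflection symmetry, that loss of the refined stability condition for a planar shock generically produces a cascade of cellular Hopf bifurcations in a wide duct. We prove this for hyperbolic--parabolic systems that include the compressible Navier--Stokes equations, obtaining both traveling and standing waves and removing the genericity assumption. For analytic systems, a change of sign of the refined stability coefficient $\beta$ suffices, outside a discrete set of widths. We then compute $\beta$ for barotropic gas dynamics. For every analytic, genuinely nonlinear pressure law that vanishes at vacuum and admits a shock that is not uniformly stable, $\beta$ does change sign. Thus viscosity destabilizes gas-dynamical shocks that have no inviscid growing mode, and time-periodic cellular Navier--Stokes shocks exist, with no spectral hypothesis left to verify. The same holds for heat-conducting van der Waals gases of large specific heat.
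\end{abstract}

\section{Introduction}

On an open set of physical parameters, an inviscid shock supports undamped waves along its front. Zumbrun and Serre \cite{ZS} showed that viscosity damps or amplifies the long waves of this kind according to the sign of the real part of a coefficient $\beta$. Zumbrun \cite{Z3} proposed a change of this sign as a cause of the cellular patterns seen on shock fronts in ducts. His main theorem gives a cascade of Hopf bifurcations for the model $u_t+\sum f^j(u)_{x_j}=\Delta u$. It assumes a transversal crossing, a nonzero cubic term in the dispersion relation, and stability at all other frequencies, and it does not cover systems with reflection symmetry.

Two problems have separated this result from gas dynamics. The first is nonlinear. With physical viscosity the mass equation loses a derivative in the usual contraction arguments. In one dimension this is cured by Lagrangian coordinates \cite{TZ2}. Pogan, Yao, and Zumbrun \cite{PYZ} extended that method to $O(2)$ Hopf bifurcation in a channel for systems such as thermoviscoelasticity, and explained why it does not apply to gas dynamics. The results of \cite{TZ1,SS,Mo} concern strictly parabolic systems. The second problem is spectral. Methods for computing $\beta$ are given in \cite{BSZ,ALL}, but to our knowledge $\beta$ has not been shown to change sign for a physical system. Barker, Monteiro, and Zumbrun \cite{BMZ} found numerically that the viscous and inviscid transitions agree for slow MHD shocks. They left open whether viscosity can hasten instability in a physical model of gas dynamics or MHD.

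In this paper we solve both problems for gas dynamics. Theorem \ref{t:hopf} derives nonlinear from spectral bifurcation in Eulerian coordinates. Theorem \ref{t:main} is the resulting cascade theorem. Theorem \ref{t:gas} and Corollary \ref{c:vdw} verify its hypotheses for explicit gases.

\subsection{Equations and assumptions}

Let $\bar w^\eps(x_1)$, with limits $w^\eps_\pm$ at $\pm\infty$, be a smooth family of standing shock profiles of
\begin{equation}\label{sys}
\pd_tf^0(w)+\sum_{j=1}^2\pd_jf^j(w)=\sum_{j,k=1}^2\pd_j\big(B^{jk}(w)\pd_kw\big),
\qquad w=(w^I,w^{II})\in\R^n .
\end{equation}
The coefficients may depend on $\eps$, and the block $w^I$ may be absent. The duct is $\R\times[-M,M]$, with periodic boundary conditions. We assume the following.

\medskip
(H0) The coefficients are $C^\infty$, and only the lower right block of $B^{jk}$ is nonzero. Near the closure of the profiles there is a smooth, invertible, block lower triangular matrix $S(w)$ with these properties. The matrix $A^0=S\,df^0$ is block diagonal, symmetric, and positive definite. The upper left blocks $A^j_{11}$ of $A^j=S\,df^j$ are symmetric, and $A^1_{11}$ is definite. Finally $SB^{jk}=\diag(0,b^{jk})$, where $\sum\kappa_j\kappa_kb^{jk}$ has positive definite symmetric part for $\kappa\in\R^2\setminus\{0\}$.

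\smallskip
(H1) At $w_\pm$, the matrix $df^1$ is invertible and $A^j_{12}=(A^j_{21})^T$. For $\kappa\in\R^2\setminus\{0\}$, the matrix $\sum\kappa_jA^j_{21}$ is injective, and $(df^0)^{-1}\sum\kappa_jdf^j$ has real semisimple eigenvalues $a_l^\pm(\kappa)$ of constant multiplicity. Plane waves $e^{\lambda t+i\kappa\cdot x}$ of \eqref{sys} linearized at $w_\pm$ satisfy $\Re\lambda\le-\theta|\kappa|^2/(1+|\kappa|^2)$ with $\theta>0$.

\smallskip
(H2) The shock is of Lax type. The endstates are hyperbolic rest points of the profile equation, and their unstable and stable manifolds meet transversally in the curve $\bar w^\eps$.
\medskip

Conditions (H0)--(H1) hold for the barotropic and the heat-conducting Navier--Stokes equations, with $w^I=\rho$, when the gas is thermodynamically stable along the profile and the shock is noncharacteristic \cite{Ka,Z2}. They hold for the model of \cite{Z3} when the fluxes are smooth and the characteristics have constant multiplicity.

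We speak of the \emph{symmetric case} if \eqref{sys} is equivariant under $w\mapsto Rw(x_1,-x_2)$ for an orthogonal involution $R$ that fixes the profiles. Gas dynamics is symmetric. We call the family \emph{analytic} if $f^j$, $B^{jk}$, and $w_\pm^\eps$ are real analytic in $(\eps,w)$. By (H2) and the implicit function theorem, the profiles may then be taken analytic in $\eps$.

\subsection{Stability conditions}

Linearize \eqref{sys} about $\bar w^\eps$ and substitute $e^{\lambda t+i\xi x_2}Z(x_1)$. This defines an operator $L^\eps(\xi,\lambda):H^1\times H^2\to L^2$. We call $\lambda$ an eigenvalue at wave number $\xi$ if this operator has a kernel. A real pair $(\xi,\omega)\ne0$ is \emph{neutral} if $i\omega$ is an eigenvalue at wave number $\xi$.

Set $\cA_\pm=-(\lambda\,df^0+i\xi\,df^2)(df^1)^{-1}$ at $w_\pm$. For $\Re\lambda>0$ let $E_+$ be the stable subspace of $\cA_+$ and $E_-$ the unstable subspace of $\cA_-$. They extend continuously to $\Re\lambda=0$, $(\xi,\lambda)\ne0$. With brackets denoting jumps, the Lopatinski determinant is
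\[
\Delta^\eps(\xi,\lambda)=\det\big(E_-,E_+,\lambda[f^0]+i\xi[f^2]\big).
\]
A point $(1,i\tau)$, $\tau\in\R$, is \emph{regular} if it is not glancing, that is, if every real root $\kappa_1$ of each function $\tau+a_l^\pm(\kappa_1,1)$ is simple. It is \emph{hyperbolic} if in addition all eigenvalues of $\cA_\pm(1,i\tau)$ are imaginary.

We use the following known properties of the Evans function $D^\eps(\xi,\lambda)$, which is defined up to a nonvanishing factor.

\begin{proposition}[\cite{ZS,Z1,Z2,MZ2,GMWZ}]\label{p:evans}
Assume (H0)--(H2), and let $\xi\in\R$, $\Re\lambda\ge0$, $(\xi,\lambda)\ne0$.

(a) $L^\eps(\xi,\lambda)$ is Fredholm of index zero. Its null functions and those of its adjoint decay exponentially. The eigenvalues are the zeros of $D^\eps(\xi,\cdot)$, with multiplicity.

(b) As $\varrho\downarrow0$, $\varrho^{-1}D^\eps(\varrho\xi,\varrho\lambda)$ converges locally uniformly in $(\eps,\xi,\lambda)$ to a nonvanishing multiple of $\Delta^\eps(\xi,\lambda)$.

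(c) If $(1,i\tau)$ is regular, then $\xi^{-1}D^\eps(\xi,\xi\hat\lambda)$ extends analytically from $\xi>0$, $\Re\hat\lambda\ge0$ to a complex neighborhood of $(\xi,\hat\lambda)=(0,i\tau)$. The extension is smooth in $\eps$, and analytic in $\eps$ for an analytic family.
\end{proposition}

We shall also need the construction behind (c). One writes the eigenvalue equation as a first-order system for $Z^{II}$ and the linearized total normal flux $F$. Its coefficients are real polynomials in $\lambda$ and $\zeta=i\xi$. On each half-line an analytic change of variables $I+O(e^{-\theta|x_1|})$ conjugates it to its constant limit \cite{MZ1}. The limit has fast modes, and $n$ slow modes governed by $F'=(\cA_\pm+O(|\xi|^2+|\lambda|^2))F$. The Evans function is the Wronskian of the decaying fast modes and the slow modes that continue $E_\pm$. At a regular point the latter belong to separated groups of eigenvalues, and so they continue analytically.

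Our inviscid hypothesis is:

\medskip
(B1) For small $\eps$, $\Delta^\eps(1,\cdot)$ has a simple root $i\tau(\eps)$ at a regular point, where $\tau$ is real and continuous and $\tau_*=\tau(0)\ne0$. The only real zeros of $\Delta^0(\xi,i\omega)$ are the multiples of $(1,\tau_*)$ and, in the symmetric case, those of $(-1,\tau_*)$.

\begin{lemma}\label{l:branch}
Assume (H0)--(H2) and (B1). Near $(0,0)$ there is a smooth function
\begin{equation}\label{branch}
\lambda_*(\eps,\xi)=i\tau(\eps)\xi-\beta(\eps)\xi^2+O(\xi^3),
\end{equation}
analytic in $\xi$, and jointly analytic for an analytic family, with the following properties. If $\xi>0$ and $\Re\lambda_*\ge0$, it is an algebraically simple eigenvalue. Every small neutral pair satisfies $\xi>0$ and $i\omega=\lambda_*(\eps,\xi)$, up to a change of sign of $(\xi,\omega)$ and, in the symmetric case, of $\xi$. If $(1,i\tau_*)$ is hyperbolic, then $\lambda_*$ is a real power series in $i\xi$.
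\end{lemma}

\begin{proof}
As in \cite{ZS}, apply the implicit function theorem to the function in Proposition \ref{p:evans}(c). Part (b) excludes small neutral pairs in other directions. At a hyperbolic point, take $\zeta$ real and $\lambda/\zeta$ real and near $\tau_*$. The first-order system is then real. The selected slow eigenvalues, divided by $\zeta$, are those lying in certain discs centered on the real axis. So all bases can be chosen real, and $D/\zeta$ is a real function of $(\zeta,\lambda/\zeta)$. Its simple root $\lambda/\zeta$ is therefore real.
\end{proof}

The last argument also shows that a simple hyperbolic root of $\Delta$ stays imaginary under perturbation. The \emph{refined stability condition} is $\Re\beta\ge0$.

\subsection{Bifurcation conditions}

Fix $\xi>0$, $\omega_0\ne0$, and $\eps_0$. We seek smooth solutions
\begin{equation}\label{ansatz}
w=\bar w^\eps(x_1)+v(\omega t,x_1,x_2),
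\end{equation}
where $v$ has period $2\pi$ in its first variable and $2\pi/\xi$ in $x_2$. Such a solution is \emph{cellular} if it depends nontrivially on both $t$ and $x_2$. It is \emph{traveling} if it depends on them only through $\omega t+\xi x_2$, and \emph{standing} if it is invariant under the reflection. We say that cellular waves \emph{bifurcate at} $(\eps_0,\omega_0)$ if there is a sequence of them with $(\eps,\omega)\to(\eps_0,\omega_0)$ and $e^{\eta|x_1|}\pd^\alpha v\to0$ uniformly, for some $\eta>0$ and every $\alpha$. In particular they have the endstates and speed of the planar shock.

Our spectral condition allows certain resonances.

\medskip
(D) There is a finite set $J\ni1$ of positive integers with the following properties. At $\eps_0$, the integer pairs $(k,m)$ for which $(k\xi,m\omega_0)$ is neutral are $\pm(j,j)$ and, in the symmetric case, $\pm(-j,j)$, with $j\in J$. Each $ij\omega_0$, $j\in J$, is an algebraically simple eigenvalue at wave number $j\xi$. The real part of its continuation $\lambda_j(\eps)$ has an isolated zero at $\eps_0$, and changes sign there if and only if $j=1$.

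\begin{theorem}\label{t:hopf}
Assume (H0)--(H2) and (D). Then traveling cellular waves bifurcate at $(\eps_0,\omega_0)$. In the symmetric case so do standing cellular waves.

If $J=\{1\}$ and $\Re\lambda_1'(\eps_0)\ne0$, the small waves of each kind form, up to translations, a single smooth curve parametrized by $a>0$. On it $(\eps,\omega)=(\eps_0,\omega_0)+O(a^2)$ and, with $Z$ the critical eigenfunction,
\begin{equation}\label{shape}
v=a\,\Re\big(e^{i(\omega t+\xi x_2)}Z\big)+O(a^2),\quad\text{resp.}\quad
v=a\,\Re\big(e^{i\omega t}(e^{i\xi x_2}Z+e^{-i\xi x_2}RZ)\big)+O(a^2).
\end{equation}
\end{theorem}

The proof is in Section \ref{s:bif}. We also show there, in Corollary \ref{c:hf}, that the set of neutral pairs is bounded, uniformly for small $\eps$.

\subsection{The cascade of transverse bifurcations}

Assume now:

\medskip
(B2) $\Re\beta(\eps)$ changes sign at $\eps=0$.

\begin{theorem}\label{t:main}
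Assume (H0)--(H2), (B1), (B2), and one of the following:

(i) the family is analytic;

(ii) $\Re\beta'(0)\ne0$, and $\bar w^0$ has no neutral pair.

\noindent
Then there are $\xi_0>0$, a set $\Xi\subset(0,\xi_0]$ that can accumulate only at $0$, and continuous functions $\cE,\Omega$ on $(0,\xi_0]$, with $\cE(\xi)\to0$ and $\Omega(\xi)/\xi\to\tau_*$ as $\xi\to0$, such that the following hold.

(a) For each $\xi\in(0,\xi_0]\setminus\Xi$, traveling cellular waves of transverse period $2\pi/\xi$ bifurcate at $(\cE(\xi),\Omega(\xi))$. In the symmetric case so do standing ones.

(b) If $\Re\beta'(0)\ne0$, these waves form smooth curves as in \eqref{shape}.

(c) In case (ii), $\Xi$ is empty and $\cE(\xi)=c\,\xi^q+O(\xi^{q+1})$, with $c\ne0$ and $q$ a positive integer. If $(1,i\tau_*)$ is hyperbolic, $q$ is even.
\end{theorem}

In a duct of half-width $M$ we take $\xi=\pi k/M\le\xi_0$. This gives bifurcations at $\eps_k=\cE(\pi k/M)$, with periods asymptotic to $2M/(k|\tau_*|)$ as $k/M\to0$. In case (ii) every such $k$ occurs, for every $M$. In case (i) every such $k$ occurs when $M$ is outside a discrete set, and all but $o(M)$ of them occur for every large $M$. For gas dynamics the standing waves also satisfy the free-slip wall conditions $u_2=\pd_2u_1=0$ at $x_2=\pm M$.

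\begin{proof}
Put $g(\eps,\xi)=\xi^{-2}\Re\lambda_*(\eps,\xi)$. This is smooth, and $g(\eps,0)=-\Re\beta(\eps)$. We choose $\cE$ with $g(\cE(\xi),\xi)=0$, set $i\Omega(\xi)=\lambda_*(\cE(\xi),\xi)$, and verify (D).

\emph{Case (ii).} The implicit function theorem gives a unique smooth $\cE$. The function $g(0,\cdot)$ is analytic. It is not identically zero, since $\bar w^0$ has no neutral pair. If $q$ is its order of vanishing, then $\cE=c\,\xi^q+O(\xi^{q+1})$ with $c\ne0$, and $\cE$ is strictly monotone for small $\xi>0$. At a hyperbolic point $g$ is even in $\xi$, by Lemma \ref{l:branch}, so $q$ is even.

Neutral pairs are uniformly bounded and invertibility is an open condition. Hence for small $\eps$ all neutral pairs are small. By Lemma \ref{l:branch} and monotonicity, the only ones at $\eps=\cE(\xi)$ are $(\xi,\Omega(\xi))$ and its images under the symmetries. Thus (D) holds with $J=\{1\}$, and the crossing is transversal.

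\emph{Case (i).} Now $g$ is analytic, and $g(\cdot,0)$ vanishes to odd order. By the theorems of Weierstrass and Puiseux, the small zeros of $g$ with $0<\xi<\xi_1$ form finitely many disjoint analytic graphs over $\xi$. Each branch has constant multiplicity, and is either identically zero or asymptotic to $c\,\xi^q$ with $c\ne0$ and $q>0$ rational. At least one has odd multiplicity. Let $\cE$ be such a branch. If it is not zero, choose it to have the least $|c|$ among the odd branches with its exponent.

For an integer pair $(k,m)\ne0$, the operators $L^{\cE(\xi)}(k\xi,im\Omega(\xi))$ form an analytic Fredholm family of index zero on $(0,\xi_1)$. So they are singular either on a discrete set or everywhere. In the second event call $(k,m)$ \emph{persistent}. Letting $\xi\to0$ in Lemma \ref{l:branch}, we see that a persistent pair is, up to the symmetries, of the form $(j,j)$ with $j\ge1$, and that
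\begin{equation}\label{persist}
\lambda_*(\cE(\xi),j\xi)=ij\Omega(\xi)
\end{equation}
for small $\xi$. Let $J$ be the set of these $j$, and suppose $j\in J$, $j\ge2$.

If $\cE\equiv0$, then \eqref{persist} gives $\Omega(j\xi)=j\Omega(\xi)$, whence $\Omega(\xi)=\tau_*\xi$. By analyticity $L^0(\xi,i\tau_*\xi)$ is then singular for all $\xi>0$, contrary to Corollary \ref{c:hf}. So $J=\{1\}$ in this event.

If $\cE\not\equiv0$, then \eqref{persist} gives $\cE(\xi)=\tilde\cE(j\xi)$ for some branch $\tilde\cE$. Its leading coefficient is $cj^{-q}$, so by our choice it has even multiplicity. Each branch accounts for at most one $j$, so $J$ is finite. If $\Re\beta'(0)\ne0$ there is only one branch, and $J=\{1\}$.

Take $\xi_0<\xi_1/\max J$, and let $\Xi$ be the set of $\xi\le\xi_0$ at which some nonpersistent pair is singular. For $\xi\ge\delta>0$ only finitely many pairs can be singular, by Corollary \ref{c:hf}. Hence $\Xi\cap[\delta,\xi_0]$ is finite. For $\xi\notin\Xi$, condition (D) holds with $\lambda_j(\eps)=\lambda_*(\eps,j\xi)$. Theorem \ref{t:hopf} completes the proof in both cases.
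\end{proof}

\begin{remark}
In \cite{Z3} the bifurcation points are separated by means of the real part of the cubic coefficient in \eqref{branch}, which corresponds to $q=1$. By Lemma \ref{l:branch}, that real part vanishes identically at a hyperbolic root. The roots found below for gas dynamics are hyperbolic, so this genericity assumption has to be removed in order to treat them.
\end{remark}

\subsection{Gas dynamics}

Consider the barotropic Navier--Stokes equations with constants $\mu,\nu>0$:
\begin{equation}\label{ns}
\rho_t+\dv(\rho u)=0,\qquad
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=\mu\Delta u+(\nu-\mu)\nabla\dv u .
\end{equation}
Fix the downstream density $\rho_+$ and assume:

\medskip
(P) $p$ is analytic on an open interval containing $(0,\rho_+]$, with $p(0+)=0$, $p'>0$, and $(\rho^2p')'>0$.
\medskip

The last inequality is genuine nonlinearity: $p$ is a convex function of the specific volume. For each compression ratio $r=\rho_+/\rho_->1$ there is a standing Lax shock with $u_1>0$ and $u_2=0$. Let $h=u_{1,+}^2/p'(\rho_+)<1$ be its squared downstream Mach number. The jump conditions give
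\begin{equation}\label{ell}
h(r-1)=\frac{p(\rho_+)-p(\rho_-)}{\rho_+p'(\rho_+)}\ \nearrow\ \ell:=\frac{p(\rho_+)}{\rho_+p'(\rho_+)}\qquad\text{as }r\to\infty .
\end{equation}
None of these shocks has a growing inviscid mode, and they are uniformly stable exactly when $h(r-1)<1$ \cite{Ma}. If $\ell\le1$, all of them are uniformly stable and the refined condition does not arise. In every other case it fails for strong shocks.

\begin{theorem}\label{t:gas}
Assume (P) and $\ell>1$, and define $r_0$ by $h(r_0-1)=1$. For every $r>r_0$, conditions (H0)--(H2) and (B1) hold, with a hyperbolic root. The coefficient $\beta$ is real and independent of $\mu$, and it is given by \eqref{beta}. Moreover,
\[
\beta>0\ \text{ for $r$ near $r_0$},\qquad \beta<0\ \text{ for all large $r$}.
\]
Consequently all sufficiently strong shocks have unstable eigenvalues at every small wave number $\xi\ne0$. Also, Theorem \ref{t:main}(i) applies with $\eps=r-r_*$ for some $r_*>r_0$. So \eqref{ns} has traveling and standing cellular shocks in every sufficiently wide duct.
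\end{theorem}

Examples are $p=\rho^\gamma$ with $0<\gamma<1$, and the isotherms of a dilute van der Waals gas below its Boyle temperature. The second example extends to the full equations. Inviscid neutral stability of van der Waals shocks was studied in \cite{BM}.

\begin{corollary}\label{c:vdw}
Consider the heat-conducting Navier--Stokes equations with
\[
p=\frac{R_0\rho T}{1-b_0\rho}-a_0\rho^2,\qquad e=c_vT-a_0\rho,
\]
viscosities $\mu,\nu$, and heat conductivity $k_0c_v$, where all constants are positive. If $c_v$ is sufficiently large, there is an analytic family of shocks satisfying (H0)--(H2), (B1), and (B2). Hence traveling and standing cellular shocks exist in every sufficiently wide duct.
\end{corollary}

\subsection{Discussion and open problems}

We prove Theorem \ref{t:hopf} on a space of time-periodic functions, as Sandstede and Scheel \cite{SS} did for strictly parabolic systems. Such a setting was suggested in \cite{PYZ} as a possible way to avoid Lagrangian coordinates. We accept the loss of derivatives and use the Nash--Moser theorem. The necessary estimate is a periodic, weighted form of the damping estimates of \cite{MaZ,Z2}, which combine ideas of Kawashima \cite{Ka} and Goodman \cite{Go}. The point is that it holds at every order of differentiability on a single neighborhood of the profile. The mean mode is handled by bordering, as in \cite{Mo}.

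The instability in Theorem \ref{t:gas} comes from the interior of the shock layer, which contributes a negative effective surface tension to the jump conditions. Corrections of this kind are known from formal theories of curved shocks \cite{GG,Ba}; here they are derived from the eigenvalue problem. A different dissipative mechanism, located in the flow behind the front, was proposed in \cite{Ch}.

Several questions remain open. We cannot show that $\Xi$ is empty in case (i), where nothing is assumed about intermediate frequencies. For the same reason we do not claim that $r_*$ is the first instability of the family in Theorem \ref{t:gas}. We do not determine the direction of the bifurcations or the stability of the cellular waves. No-slip walls are not treated.

\section{Bifurcation analysis}\label{s:bif}

Write $\pp=(\eps,\omega)$, $\pp_0=(\eps_0,\omega_0)$, and $\cQ=(\R/2\pi\Z)\times\R\times(\R/\frac{2\pi}\xi\Z)$. From now on $t$ is the rescaled time. With $w=\bar w^\eps+v$, the equation for \eqref{ansatz} is
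\[
\cN(\pp,v):=\omega\,\pd_tf^0(w)+\sum\pd_jf^j(w)-\sum\pd_j\big(B^{jk}(w)\pd_kw\big)=0\quad\text{on }\cQ .
\]
Fix a smooth function $\vartheta(x_1)\ge0$ equal to $|x_1|$ for $|x_1|\ge1$, and set
\[
\|z\|_s=\|e^{\eta\vartheta}z\|_{H^s(\cQ)},\qquad \|z\|_{s,+}=\|z\|_s+\|\nabla z^{II}\|_s .
\]
Here $\nabla$ is the spatial gradient, while $\pd$ will denote derivatives in all three variables. Let $E$ be the Fr\'echet space of functions for which all these norms are finite. A dyadic Fourier decomposition of $e^{\eta\vartheta}z$ shows that $E$ is a tame space in the sense of \cite{Ha}. By (H2) the profiles converge exponentially, with all their derivatives. For small $\eta$, the Moser inequalities show that $\cN$ is a smooth tame map from a neighborhood of $(\pp_0,0)$ in $\R^2\times E$ to $E$. Note that $\cN(\pp,0)=0$.

\subsection{Damping estimate}

Let $\cL=S(w)D_v\cN(\pp,v)$. Let $\Pi$ be either the identity or the projection $\Pi_N$ onto the Fourier modes $e^{i(mt+k\xi x_2)}$ with $|k|,|m|\le N$.

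\begin{lemma}\label{l:damp}
There are $\eta_0,c>0$ with the following property. Suppose that $|\pp-\pp_0|\le c$, and that either $0<\eta\le\eta_0$, $v\in E$, $\|v\|_9\le c$, or else $\eta=0$, $v=0$. Then for all $s\ge5$ and all $z=\Pi z\in E$,
\begin{equation}\label{damp}
\|z\|_{s,+}\le C_{s,\eta}\big(\|\Pi\cL z\|_s+(1+\|v\|_{s+2})\|z\|_4\big),
\end{equation}
with a constant independent of $\Pi$, $\pp$, and $v$.
\end{lemma}

\begin{proof}
Replace $z$ by $e^{\eta\vartheta}z$ and conjugate $\cL$, so that norms of $z$ are unweighted. Take $\eta_0$ less than the decay rate of the profiles. Put $\psi=e^{-\eta\vartheta}$ if $\eta>0$, and $\psi=e^{-\eta_0\vartheta}$ if $\eta=0$. Then
\[
\cL=\omega A^0\pd_t+\sum A^j\pd_j-\sum\diag(0,b^{jk})\pd_j\pd_k+C^0 .
\]
We have absorbed into $A^j$ the first-order terms coming from the viscosity, which affect only the second block row. Those due to the weight affect only $A^j_{22}$. By (H0)--(H1), the first derivatives of all coefficients are $O(\psi)$, and
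\begin{equation}\label{coef}
\begin{gathered}
A^j_{12}-(A^j_{21})^T=O(\psi),\qquad |C^0_{11}|\le C_0\eta+O(\psi),\\
A^j_{21}-A^j_{21}(w_\pm)=O(\psi)\quad\text{for }\pm x_1\ge-1 .
\end{gathered}
\end{equation}

Let $\Lambda=\|\Pi\cL z\|_s+\|z\|_{s-1,+}+(1+\|v\|_{s+2})\|z\|_4$. Call a quantity \emph{negligible}, and denote it by $\mathcal O$, if for every $\delta>0$ it is bounded by $\delta\|z\|_{s,+}^2+C_\delta\Lambda^2$. We write $z_\alpha=\pd^\alpha z$, where $\alpha$ runs over ordered strings of indices, and $|\pd^sz|^2=\sum_{|\alpha|=s}|z_\alpha|^2$. The Moser inequalities give
\begin{equation}\label{comm}
\Pi(\cL z_\alpha+T_\alpha)=O_{L^2}(\Lambda),\qquad|\alpha|\le s .
\end{equation}
Here $T_\alpha=0$ if $|\alpha|<s$. If $|\alpha|=s$, then $T_\alpha$ collects the terms in which exactly one derivative falls on $A^0$, $A^j$, or $b^{jk}$. Thus $|T^I_\alpha|\le C\psi|\pd^sz|$ and $\|T_\alpha\|_0\le C\|z\|_{s,+}$.

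\emph{Step 1: $\|z^{II}\|_s^2$ is negligible.} Every derivative of $z^{II}$ of order at most $s$, other than $\pd_t^sz^{II}$, is bounded in $L^2$ by $\Lambda$. Pair the second row of \eqref{comm}, for $\pd^\alpha=\pd_t^{s-1}$, with $\pd_t^sz^{II}$. In each term of $\cL$ that contains a spatial derivative, integrate by parts once in space. Since $\omega A^0_{22}$ is definite, we get $\|\pd_t^sz^{II}\|_0^2\le C\Lambda\|z\|_{s,+}$. This proves the claim. It follows that $\|z^{II}\|_s\|z\|_{s,+}$ is negligible too.

Let $\iota=\pm1$ be the sign of $A^1_{11}$. For $K>0$ set $\phi=\exp(-\iota K\int_0^{x_1}\psi)$, which is bounded above and below by positive constants. Define
\[
X=\int\phi|\pd^sz^I|^2,\qquad X_\psi=\int\phi\psi|\pd^sz^I|^2,\qquad Y=\int\phi|\nabla\pd^sz^{II}|^2 .
\]
Below, $C_0$, $C_1$, and $\theta>0$ are independent of $s$, $\eta$, and $K$, while $C$ is independent of $K$. Negligible terms may depend on all three. The projection $\Pi$ is orthogonal for every weight that depends only on $x_1$.

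\emph{Step 2: the hyperbolic block.} Choose smooth $\chi_\pm(x_1)$, supported in $\pm x_1\ge-1$, with $\chi_+^2+\chi_-^2=1$. Let $|\alpha|=s-1$. By \eqref{coef}, Step 1, and the second row of \eqref{comm},
\[
\int\phi\chi_\pm^2\Big|\sum_jA^j_{21}(w_\pm)\pd_jz^I_\alpha\Big|^2
\le C_1\int\phi|\nabla^2z^{II}_\alpha|^2+C\int\phi\psi|\nabla z^I_\alpha|^2+\mathcal O .
\]
The symbol of the operator on the left is injective. Plancherel's theorem, applied to $\phi^{1/2}\chi_\pm z_\alpha^I$, therefore gives a bound of the same form for $\int\phi\chi_\pm^2|\nabla z_\alpha^I|^2$. Pairing the first row of \eqref{comm} with $\phi\,\pd_tz^I_\alpha$ gives
\[
\int\phi|\pd_tz_\alpha^I|^2\le C_1\int\phi|\nabla z_\alpha^I|^2+\mathcal O .
\]
Summing over $\alpha$ and enlarging $C_1$, we obtain
\begin{equation}\label{X}
X\le C_1Y+CX_\psi+\mathcal O .
\end{equation}

\emph{Step 3: the energy estimate.} Pair \eqref{comm}, for $|\alpha|=s$, with $\phi z_\alpha$, and sum. By periodicity there are no boundary terms. After integration by parts, the symmetric blocks $A^0$ and $A^j_{11}$ contribute at least $(\theta K-C)X_\psi-\mathcal O$, because $-\phi'A^1_{11}=K\phi\psi\,\iota A^1_{11}$. By G\aa rding's inequality the second-order terms contribute at least $2\theta Y-\mathcal O$. The off-diagonal first-order terms sum to
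\[
\sum_{\alpha,j}\int\phi\,z^I_\alpha\cdot\big(A^j_{12}-(A^j_{21})^T\big)\pd_jz^{II}_\alpha+\mathcal O ,
\]
which is bounded by $\theta Y+CX_\psi+\mathcal O$. The terms $C^0_{11}$ and $T^I_\alpha$ are bounded by $C_0\eta X+CX_\psi+\mathcal O$. All remaining terms are $O\big((\|z^{II}\|_s+\Lambda)\|z\|_{s,+}\big)$, hence negligible. Thus
\begin{equation}\label{Y}
\theta Y+(\theta K-C)X_\psi\le C_0\eta X+\mathcal O .
\end{equation}

Choose $\eta_0$ so that $C_0C_1\eta_0\le\theta/2$. This choice does not depend on $s$. Then choose $K$ large, depending on $s$ and $\eta$. By \eqref{X} and \eqref{Y}, $X+Y$ is negligible. With Step 1, $\|z\|_{s,+}^2$ is itself negligible, so $\|z\|_{s,+}\le C_{s,\eta}\Lambda$. Interpolation removes the term $\|z\|_{s-1,+}$.
\end{proof}

\begin{corollary}\label{c:hf}
The neutral pairs are bounded, locally uniformly in $\eps$.
\end{corollary}

\begin{proof}
When $v=0$ and $\eta=0$, the coefficients depend only on $x_1$ and the proof above uses no Sobolev embedding. Its constants are then independent of the periods in $t$ and $x_2$. Given a neutral pair $(\xi',\omega')$ with eigenfunction $Z$, apply \eqref{damp} in the original time variable to $z=e^{i(\omega't+\xi'x_2)}Z$, with suitable periods. We get $\|z\|_5\le C\|z\|_4$, which bounds $(\xi',\omega')$.
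\end{proof}

\subsection{Linear estimates}

Let $\cL_0=D_v\cN(\pp_0,0)$. On the mode $(k,m)$ it acts as $L^{\eps_0}(k\xi,im\omega_0)$. Let $\cK$ and $\cK^*$ be the real kernels of $\cL_0$ and of its adjoint on the nonzero modes. They are finite dimensional, by Proposition \ref{p:evans}(a) and Corollary \ref{c:hf}. Put
\[
\cK_0=\cK\oplus\R\,\pd_1\bar w^{\eps_0},\qquad\cK_0^*=\cK^*\oplus\R^n,
\]
where $\R^n$ denotes the constant functions. Fix a nonzero cutoff $\chi(x_1)\ge0$ in $C_c^\infty$. By uniqueness for ordinary differential equations, the form $\int\chi\,z\cdot\tilde z$ is definite on $\cK_0$ and on $\cK^*_0$. Let $P:E\to\cK_0$ be the orthogonal projection for this form.

\begin{lemma}\label{l:lin}
Fix $\eta>0$ sufficiently small. If $v\in E$ and $|\pp-\pp_0|+\|v\|_9$ is sufficiently small, then for every $(F,a)\in E\times\cK_0$ the problem
\begin{equation}\label{border}
D_v\cN(\pp,v)z+\chi y=F,\qquad Pz=a
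\end{equation}
has a unique solution $(z,y)\in E\times\cK_0^*$. For $s\ge7$ it satisfies
\begin{equation}\label{tame}
\|z\|_s+|y|\le C_s\big(\|F\|_s+(1+\|v\|_{s+2})(\|F\|_7+|a|)\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The point $(\pp_0,0)$.} Here the problem decouples into modes. On modes with $|(k,m)|$ large, \eqref{damp} with $\eta=0$ gives $\|z\|_{5,+}\le C\|\cL_0z\|_5$. Since the index is zero, $\cL_0$ is invertible on each of them. Conjugation by the weight changes $\cL_0$ by an operator of norm $O(\eta)$ from $\|\cdot\|_{5,+}$ to $\|\cdot\|_5$. So both conclusions persist for small $\eta$, uniformly in the mode.

On each of the finitely many remaining nonzero modes, \eqref{border} is an isomorphism for $\eta=0$, by the choice of $\cK$ and $\cK^*$. It therefore remains one for small $\eta$.

On the zero mode, $\cL_0=\pd_1\mathcal T$, where $\mathcal T$ is the linearized profile operator. For small $\eta>0$, (H2) says that $\mathcal T$ is onto, with kernel spanned by $\pd_1\bar w^{\eps_0}$. In the weighted spaces $\pd_1$ is injective, and its range consists of the functions of integral zero. This range is complemented by $\chi\R^n$. So \eqref{border} is an isomorphism on this mode as well. Altogether,
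\begin{equation}\label{base}
\|z\|_5+|y|\le C\big(\|\cL_0z+\chi y\|_5+|Pz|\big).
\end{equation}

\emph{A priori bounds.} Let $\delta=|\pp-\pp_0|+\|v\|_9$. Take $\Pi=I$, or $\Pi=\Pi_N$ with $N$ so large that its range contains $\cK$ and $\cK^*$. Consider
\begin{equation}\label{gal}
\Pi\big(\cL z+S(w)\chi y\big)=\tilde F,\qquad Pz=a,\qquad z=\Pi z .
\end{equation}
The left side of the first equation differs from $S(\bar w^{\eps_0})(\cL_0z+\chi y)$ by at most $C\delta(\|z\|_7+|y|)$ in the norm $\|\cdot\|_5$. So \eqref{base} and \eqref{damp} give
\[
\|z\|_5+|y|\le C\big(\|\tilde F\|_5+|a|+\delta\|z\|_7+\delta|y|\big),\qquad
\|z\|_{7,+}\le C\big(\|\tilde F\|_7+|y|+\|z\|_4\big).
\]
For small $\delta$ it follows that
\begin{equation}\label{seven}
\|z\|_{7,+}+|y|\le C(\|\tilde F\|_7+|a|).
\end{equation}
Take $\tilde F=\Pi S(w)F$ and insert \eqref{seven} in \eqref{damp}. This gives \eqref{tame}, uniformly in $\Pi$. The case $\Pi=I$ gives uniqueness.

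\emph{Existence.} For $\Pi=\Pi_N$, \eqref{gal} is a system of ordinary differential equations. Its leading coefficients $\Pi A^1_{11}\Pi$ and $\Pi b^{11}\Pi$ are invertible, by definiteness. So \eqref{seven} and the equation bound $\|z^I\|_8+\|z^{II}\|_9+|y|$ by $C_N(\|\tilde F\|_7+|a|)$. In these norms the operator in \eqref{gal} is bounded, and it varies continuously along the segment from $(\pp_0,0)$ to $(\pp,v)$. By the method of continuity it is an isomorphism. For $F\in E$ the solution lies in $E$, as one sees by differentiating the equation. The uniform bounds \eqref{tame} allow us to pass to a weak limit as $N\to\infty$, and the limit solves \eqref{border}.
\end{proof}

\subsection{Reduced equations}

\begin{proposition}\label{p:red}
Assume (H0)--(H2). Near $(\pp_0,0)\in\R^2\times\cK$ there are smooth maps $v(\pp,a)\in E$ and $G(\pp,a)\in\cK^*$, vanishing for $a=0$, such that
\begin{equation}\label{red}
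\cN(\pp,v(\pp,a))+\chi G(\pp,a)=0,\qquad Pv(\pp,a)=a,\qquad D_av(\pp_0,0)a=a .
\end{equation}
They commute with translations in $t$ and $x_2$, and with the reflection in the symmetric case. Up to translation of $w$ in $x_1$, the solutions of $\cN=0$ near $(\pp_0,0)$ are exactly the $v(\pp,a)$ with $G(\pp,a)=0$.
\end{proposition}

\begin{proof}
We use the Nash--Moser theorem in the following form \cite[II.3.1.1, III.1.1.1]{Ha}. Suppose that the derivative of a smooth tame map between tame spaces is invertible throughout an open set, and that the family of inverses is continuous and tame. Then the map is locally invertible, with smooth inverse.

Apply this to $(\pp,v,y)\mapsto(\pp,\cN(\pp,v)+\chi y,Pv)$. Its derivative is block triangular. By Lemma \ref{l:lin} it is invertible, with tame inverse. Continuity of the inverses follows from \eqref{tame} and the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$. Let $(\pp,v(\pp,a),G(\pp,a))$ be the preimage of $(\pp,0,a)$. Then \eqref{red} holds, and equivariance follows from local uniqueness.

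Since \eqref{sys} is in conservation form and $v$ decays, $\int_\cQ\cN(\pp,v)=0$. Integrating \eqref{red} shows that the constant component of $G$ vanishes, so $G\in\cK^*$. Finally, given a small solution, the implicit function theorem provides a translation in $x_1$ after which $Pv$ has no component along $\pd_1\bar w^{\eps_0}$. Local uniqueness then gives the last assertion.
\end{proof}

This reduction uses no spectral hypothesis. In the symmetric case it yields a smooth equation with exact $O(2)\times S^1$ symmetry, to which the finite-dimensional theory of \cite{GSS} applies.

\subsection{Proof of bifurcation}

\begin{proof}[Proof of Theorem \ref{t:hopf}]
Restrict $G$ either to functions of $(t+\xi x_2,x_1)$ or to functions fixed by the reflection. Each class is the fixed space of a group of symmetries, so it is preserved by $v$ and $G$. By (D), the corresponding parts of $\cK$ and $\cK^*$ are both $\C^J$, and a time translation by $t_0$ acts on the $j$th coordinate as $e^{ijt_0}$. Hence
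\[
G(\pp,a)=\diag\big(G_j(\pp)\big)a+O(|a|^2).
\]
Let $Z_j$ and $Z_j^*$ span the kernel and the adjoint kernel on the mode $(j,j)$. Then $G_j(\pp)$ is the value at $\lambda=ij\omega$ of the scalar $y(\eps,\lambda)$ determined by
\[
L^\eps(j\xi,\lambda)Z+y\chi Z_j^*=0,\qquad PZ=Z_j .
\]
This function is smooth, and analytic in $\lambda$. It vanishes exactly when $\lambda=\lambda_j(\eps)$. Differentiating in $\lambda$ and pairing with $Z_j^*$ gives, at the base point,
\[
y_\lambda\,\langle\chi Z_j^*,Z_j^*\rangle=-\langle df^0(\bar w)Z_j,Z_j^*\rangle .
\]
The right side is nonzero by algebraic simplicity. Therefore $G_j=(ij\omega-\lambda_j(\eps))U_j(\pp)$, with $U_j$ smooth and nonvanishing.

By (D), $\pp_0$ is an isolated zero of each $G_j$. Its winding number is $\pm1$ for $j=1$ and $0$ otherwise. We now use the bifurcation theorem of Ize \cite{Iz}; see also \cite{AY}. It concerns a $C^1$ map $G:\R^2\times\C^J\to\C^J$ with $G(\pp,0)=0$ and $D_aG(\pp,0)$ complex linear. If $\det D_aG(\pp,0)$ has an isolated zero of odd winding number at $\pp_0$, then zeros of $G$ with $a\ne0$ accumulate at $(\pp_0,0)$. By Proposition \ref{p:red} these zeros give solutions. They are cellular, since $Pv=a\ne0$ lies in modes with $k,m\ne0$.

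If $J=\{1\}$, a time translation makes $a$ real, and $G$ is odd in $a$. So
\[
G=a\,U_1(\pp)\big(i\omega-\lambda_1(\eps)+O(a^2)\big),
\]
with a smooth remainder. If $\Re\lambda_1'(\eps_0)\ne0$, the implicit function theorem solves for $\pp=\pp_0+O(a^2)$, uniquely. Then \eqref{red} gives \eqref{shape}.
\end{proof}

\section{The refined stability condition in gas dynamics}\label{s:gas}

For each shock we rescale density and time so that $\rho_+=u_{1,+}=1$. This multiplies $p$, $\mu$, $\nu$, and $\beta$ by positive factors. Then
\[
\rho_-=1/r,\qquad u_{1,-}=r,\qquad p'(1)=1/h,\qquad[p]=r-1=r[\rho].
\]
We write $x=x_1$ and denote the profile by $(\bar\rho,\bar u,0)$, so that $\bar\rho\bar u=1$.

\subsection{Profiles}

Multiply the mass equation by $p'/\rho$, and subtract $u$ times the mass equation from the momentum equation. This gives the form required in (H0), with $A^1_{11}=p'u_1/\rho>0$ and $\sum\kappa_jA^j_{21}=p'\kappa$. The rest of (H1) is standard.

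We need all profiles with the given upstream state and speed $s$ near $0$. Their mass flux is $m=1-s/r$. With $V=1/\rho$, they satisfy $u_1=s+mV$ and
\begin{equation}\label{prof}
\nu mV'=-(r-V)\big(m^2-\Gamma(V)\big),\qquad\Gamma(V)=\frac{p(1/V)-p(1/r)}{r-V}.
\end{equation}
By convexity $\Gamma'<0$. So $V$ decreases from $r$ to the root $V_+(m)$ of $\Gamma(V_+)=m^2$, and both rest points are nondegenerate. The remaining profile equation is $\mu u_2'=mu_2$. The upstream rest point is thus a source and the downstream one a saddle, which gives (H2).

For a function $f$ converging exponentially to limits $f_\pm$, define its \emph{excess} by
\[
\{f\}=\int_{-\infty}^0(f-f_-)\,dx+\int_0^\infty(f-f_+)\,dx .
\]
Translate each profile so that $\{\rho\}=0$, and set $\sigma(m)=m^2\{V\}=m\{u_1\}$. Since $V+rV_+\rho-r-V_+=-(V-V_+)(r-V)/V$, equation \eqref{prof} gives
\begin{equation}\label{sigma}
\sigma(m)=-\nu m^3I(V_+(m)),\qquad
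I(V_+)=\int_{V_+}^r\frac{V-V_+}{\Gamma(V_+)-\Gamma(V)}\,\frac{dV}V>0 .
\end{equation}
This is the effective surface tension of the layer. Since $mu_1+p-\nu u_1'$ is constant along a profile, we also have
\begin{equation}\label{pex}
\{p-\nu u_1'\}=-\sigma(m).
\end{equation}

\subsection{Normal modes}

Now let $(\rho,u_1,u_2)e^{\lambda t+\zeta x_2}$, with $\zeta=i\xi$, be a perturbation of the standing profile. Introduce the effective pressure and the vorticity,
\[
\hat p=p'(\bar\rho)\rho-\nu(u_1'+\zeta u_2),\qquad\varpi=u_2'-\zeta u_1,
\]
and the fluxes $F_0=\bar\rho u_1+\bar u\rho$, $F_1=2u_1+\bar u^2\rho+\hat p$, $F_2=u_2-\mu\varpi$. The linearized equations are
\begin{equation}\label{eig}
F_0'=-\lambda\rho-\zeta\bar\rho u_2,\qquad
F_1'=-\lambda F_0-\zeta(u_2+\mu\varpi),\qquad
F_2'=-\lambda\bar\rho u_2-\zeta\hat p .
\end{equation}

The upstream flow is supersonic, so $E_-=0$. Downstream there are two outgoing slow modes $e^{\kappa x}$. Put $d=\lambda+\kappa$. The vorticity mode has $u=(\zeta,-\kappa)$, $\rho=\hat p=0$, and $d=\mu(\kappa^2+\zeta^2)$. Its flux is exactly $F=(\zeta,2\zeta,\lambda)$. The acoustic mode has $u=(\kappa,\zeta)$, $\hat p=-d$, and $\rho=-h_\nu d$, where
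\[
h_\nu=\frac h{1+\nu hd},\qquad h_\nu d^2=\kappa^2+\zeta^2 .
\]
Define $Q(\lambda,\zeta,h)=(h\lambda^2-(1-h)\zeta^2)^{1/2}$, on the branch with $\Re Q>0$ for $\Re\lambda>0$ and $\zeta\in i\R$. Write $Q_\nu$ for its value at $h_\nu$. The outgoing acoustic root is $(1-h_\nu)d=\lambda-Q_\nu$, and its flux is $F=(-Q_\nu,-Q_\nu-\lambda,\zeta)$. Direct substitution shows that both fluxes are annihilated by
\begin{equation}\label{B}
\cB_\nu(F)=\frac{\lambda+Q_\nu}{1-h_\nu}\,(2F_0-F_1)+\lambda(F_1-F_0)-\zeta F_2 .
\end{equation}

Setting $\mu=\nu=0$, we find $E_+=\ker\cB_0$. Indeed, this holds where the two fluxes are independent, and elsewhere by continuity, since $\cB_0\ne0$. The jump vector is $[\rho](\lambda,0,r\zeta)$. So $\Delta$ is a nonvanishing multiple of
\begin{equation}\label{Phi}
\Phi(\lambda,\zeta,h)=\cB_0(\lambda,0,r\zeta)=\frac{(1+h)\lambda^2+2\lambda Q}{1-h}-r\zeta^2 .
\end{equation}

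For $\Re\lambda>0$ we have $\Re(\Phi/\lambda)>0$, so there is no growing inviscid mode. There is no root with $\zeta=0$, $\lambda\ne0$. Now take $(\lambda,\zeta)=(i\tau,i)$. If $h\tau^2<1-h$, then $Q>0$. In that range $\Im\Phi=0$ forces $\tau=0$, and then $\Phi=r\ne0$. If $h\tau^2\ge1-h$, the equation is even in $\tau$, and for $\tau>0$ it reads
\begin{equation}\label{root}
(1+h)\tau^2+2\tau Q=r(1-h),\qquad Q=\sqrt{h\tau^2-(1-h)}\ge0 .
\end{equation}
The left side increases from $(1-h^2)/h$ to infinity, with positive derivative. So \eqref{root} has a root with $Q>0$ exactly when $h(r-1)>1$, and that root is unique and simple.

At this root the downstream exponents are imaginary, and they are nonglancing because $Q>0$. The same is true upstream, where the flow is supersonic. Thus (B1) holds for $r>r_0$, with a hyperbolic root. By Lemma \ref{l:branch}, $\lambda_*=\tau\zeta+\beta\zeta^2+O(\zeta^3)$ with $\beta$ real.

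\subsection{Computation of $\beta$}

From now on $Q$, $d$, and the derivatives of $\Phi$ are evaluated at $(\lambda,\zeta)=(\tau,1)$, with $\tau$ and $Q$ as in \eqref{root}:
\begin{equation}\label{der}
\begin{gathered}
d=\frac{\tau-Q}{1-h},\qquad
\Phi_\lambda=\frac2{1-h}\Big((1+h)\tau+Q+\frac{h\tau^2}Q\Big),\\
\Phi_h=\frac{2\tau(\tau+Q)}{(1-h)^2}+\frac{\tau(\tau^2+1)}{(1-h)Q}.
\end{gathered}
\end{equation}
All three are positive.

\begin{proposition}\label{p:beta}
For $r>r_0$,
\begin{equation}\label{beta}
\Phi_\lambda\,\beta=\nu h^2d\,\Phi_h+\frac r{r-1}\Big(\frac{h\tau+Q}{1-h}\,\sigma(1)-\frac\tau r\,\sigma'(1)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We use the construction described after Proposition \ref{p:evans}, along $\lambda=\lambda_*$. At $\zeta=0$ the flux is constant in $x$. So the two spaces of solutions in the Wronskian meet only in the line spanned by $\bar w'$. It follows that there is a null solution
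\[
W=(\rho,u_1,u_2)=W^{(0)}+\zeta W^{(1)}+\cdots,\qquad W^{(0)}=-(\bar\rho',\bar u',0),
\]
analytic in $\zeta$. Uniformly for small complex $\zeta$, and together with its $x$-derivatives,
\[
W=1_{x>0}W^\out+O(e^{-\theta|x|}).
\]
Here $W^\out$ is a combination of the two outgoing slow modes of the downstream constant system, and it vanishes at $\zeta=0$.

For any quantity $f$ linear in $W$, put $\{f\}=\int(f-1_{x>0}f^\out)\,dx$. This is analytic in $\zeta$. The slow exponents are $O(\zeta)$, so the coefficient of $\zeta$ in $f^\out$ is constant in $x$. Hence $W^{(1)}$ is bounded, and
\[
\{f\}=\{f^{(0)}\}+\zeta\{f^{(1)}\}+O(\zeta^2),
\]
with excesses in the earlier sense on the right. Since $\{\rho^{(0)}\}=-[\rho]\ne0$, we may multiply $W$ by an analytic scalar so that $\{\rho\}\equiv-[\rho]$.

The terms of order $\zeta$ in \eqref{eig} can be integrated from $-\infty$. Since $F^{(0)}=0$, $\varpi^{(0)}=0$, and $\hat p^{(0)}=\bar u'$, they give
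\begin{equation}\label{first}
F_0^{(1)}=\tau(\bar\rho-\rho_-),\qquad F_1^{(1)}=0,\qquad F_2^{(1)}=r-\bar u .
\end{equation}
The last equation is $u_2^{(1)}-\mu(u_2^{(1)}+\bar u)'=r-\bar u$. Its only bounded solution is
\[
u_2^{(1)}=r-\bar u,\qquad\text{and then}\quad\varpi^{(1)}=0 .
\]
The first two equations in \eqref{first} are also satisfied by $\tau$ times the derivative of the profiles \eqref{prof} with respect to the speed $s$. Two bounded solutions differ by a multiple of $W^{(0)}$. Both solutions have zero excess density, so they coincide. Using $\{\bar\rho\}=0$, \eqref{pex}, and $dm/ds=-1/r$, we conclude that
\[
\{F_0^{(1)}\}=0,\qquad\{\bar\rho u_2^{(1)}\}=\{r\bar\rho-1\}=0,\qquad
\{u_2^{(1)}\}=-\sigma(1),\qquad\{\hat p^{(1)}\}=\frac\tau r\sigma'(1).
\]

Now integrate \eqref{eig} over the line, and subtract the same equations for $W^\out$ integrated over $x>0$. This gives the values of the outer fluxes at $x=0$:
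\begin{align*}
F_0^\out&=-\lambda\{\rho\}-\zeta\{\bar\rho u_2\}=[\rho]\lambda+O(\zeta^3),\\
F_1^\out&=-\lambda\{F_0\}-\zeta\{u_2+\mu\varpi\}=\sigma(1)\zeta^2+O(\zeta^3),\\
F_2^\out&=-\lambda\{\bar\rho u_2\}-\zeta\{\hat p\}=r[\rho]\zeta-\frac\tau r\sigma'(1)\zeta^2+O(\zeta^3).
\end{align*}
These satisfy $\cB_\nu(F^\out)=0$. By \eqref{B} and \eqref{Phi},
\[
[\rho]\,\Phi(\lambda_*,\zeta,h_\nu)=\Big(\frac{h\tau+Q}{1-h}\sigma(1)-\frac\tau r\sigma'(1)\Big)\zeta^3+O(\zeta^4).
\]
Finally, $\Phi$ is homogeneous of degree two in $(\lambda,\zeta)$, and $h_\nu=h-\nu h^2d\,\zeta+O(\zeta^2)$. So the left side equals $[\rho](\Phi_\lambda\beta-\nu h^2d\,\Phi_h)\zeta^3+O(\zeta^4)$. This proves \eqref{beta}.
\end{proof}

\subsection{Proof of the change of sign}

\begin{proof}[Proof of Theorem \ref{t:gas}]
It remains to determine the sign of \eqref{beta} at the two ends of $(r_0,\infty)$.

As $r\downarrow r_0$ we have $Q\to0$ and $\tau^2+1\to1/h$, while $\sigma(1)$ and $\sigma'(1)$ remain bounded. The terms containing $1/Q$ in \eqref{der} dominate, and
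\[
\frac\beta\nu\longrightarrow h^2\cdot\frac\tau{1-h}\cdot\frac{\tau^2+1}{2h\tau}=\frac1{2(1-h)}>0 .
\]

Now let $r\to\infty$. By \eqref{ell}, $hr\to\ell$. Since $Q\le\sqrt h\,\tau$, \eqref{root} gives $\tau^2/r\to1$, and therefore $Q\to\sqrt{\ell-1}>0$. By \eqref{der},
\begin{equation}\label{outer}
h^2d\,\Phi_h=O(r^{-2}\cdot r^{1/2}\cdot r^{3/2})=O(1).
\end{equation}
Let $\mathsf p(V)=p(\rho_+/V)$, where $p$ is the original, unscaled pressure. In the scaled units,
\[
\Gamma(V)=\frac{r-1}{r-V}\cdot\frac{\mathsf p(V)-\mathsf p(r)}{\mathsf p(1)-\mathsf p(r)}\longrightarrow\frac{\mathsf p(V)}{\mathsf p(1)}
\]
in $C^2$ on a neighborhood of $[1,2]$, and the limit has negative derivative. Also $0<\Gamma\le\Gamma(1)=1$ on $[1,r]$. Hence \eqref{sigma} gives
\begin{equation}\label{lower}
-\sigma(1)/\nu=I(1)\ge\int_1^r\frac{V-1}V\,dV=r-1-\log r .
\end{equation}

Consider the quotient $(V-V_+)/(\Gamma(V_+)-\Gamma(V))$ and its $V_+$-derivative, both at $V_+=1$. For $1\le V\le2$ they are bounded uniformly for large $r$, by the $C^2$ convergence. For $2\le V\le r$ they are $O(V)$, since $1-\Gamma(V)\ge1-\Gamma(2)$ is bounded below. Thus $I(1)$ and $I'(1)$ are $O(r)$. Since $V_+'(1)=2/\Gamma'(1)$ is bounded, $\sigma'(1)=O(\nu r)$. Inserting this, \eqref{outer}, and \eqref{lower} in \eqref{beta}, we obtain
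\[
\Phi_\lambda\,\beta/\nu\le-Q\,(r-1-\log r)+O(\sqrt r).
\]
This is negative for large $r$.

When $\beta<0$, $\lambda_*$ is an unstable eigenvalue for all small $\xi>0$, by Lemma \ref{l:branch}, and its conjugate is one at $-\xi$. The family is analytic in $r$. So $\beta$ is analytic on $(r_0,\infty)$, and since it takes both signs it has a zero $r_*$ of odd order. Theorem \ref{t:main}(i) applies there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vdw}]
Fix $T_0<a_0/(R_0b_0)$. The isotherm $p(\cdot,T_0)$ satisfies (P) for small $\rho_+$. It has $\ell>1$, because
\[
\rho p_\rho-p=\rho^2\big(R_0T_0b_0(1-b_0\rho)^{-2}-a_0\big)<0
\]
for small $\rho$. By Theorem \ref{t:gas} there are $r_0<r_1<r_2$ for which the isothermal shocks have $\beta(r_1)>0>\beta(r_2)$.

Multiply the energy equation by $\delta=1/c_v$. The system is then analytic in $\delta$ up to $\delta=0$, where the energy equation becomes
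\[
(\rho T)_t+\dv(\rho uT)=k_0\Delta T .
\]
Conditions (H0)--(H1) hold for small $\delta\ge0$, with $w=(\rho,u,T)$ and $A^0=\diag(p_\rho/\rho,\rho I,\rho)$. At $\delta=0$, dissipativity follows from the block triangular form of the linearized equations.

For $\delta=0$ the isothermal shocks are solutions, with $T\equiv T_0$. The additional profile equation is $k_0T'=m(T-T_0)$, so (H2) holds. Perturbations with no temperature component solve the barotropic linearized system, and the jump vector lies in the corresponding space of fluxes. The one additional outgoing mode is transverse to that space. Hence $\Delta$ is a nonvanishing multiple of the barotropic determinant. The barotropic null solutions remain null solutions, so $\lambda_*$ and $\beta$ are unchanged.

Now keep the upstream states for $r\in[r_1,r_2]$, and let $\delta>0$ be small. The downstream states persist because $df^1$ is invertible, and the profiles persist by transversality. Both are analytic in $r$. The simple hyperbolic roots $\pm i\tau$ persist and stay imaginary, as noted after Lemma \ref{l:branch}. No other imaginary root appears, by continuity of $\Delta$ and compactness. Thus (H2) and (B1) hold. By Proposition \ref{p:evans}(c), with $\delta$ as a further parameter, $\beta$ is continuous in $\delta$. So it still has opposite signs at $r_1$ and $r_2$. Being analytic in $r$, it changes sign at some point between them.
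\end{proof}

\end{document}
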